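\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\cll}{\mathcal{L}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\cln}{\mathcal{N}}
\newcommand{\clr}{\mathcal{R}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\pf}{\noindent\textbf{Proof.} }

\newtheorem{Theorem}{\sc Theorem}
\newtheorem{Lemma}{\sc Lemma}
\newtheorem{Proposition}{\sc Proposition}

\begin{document}

\title{A dimension count for unitarily equivalent submodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Douglas and Sarkar proved that a semi-Fredholm, quasi-free Hilbert module over a domain in $\C^n$ can have a pure unitarily equivalent submodule of finite codimension only if $n=1$. We prove this by dividing polynomials and counting Taylor coefficients. The same count gives a bound on Hilbert--Samuel polynomials which they predicted, and shows that purity is unnecessary. We also shorten their proofs of the classification over planar domains and of subnormality in the essentially reductive case.
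\end{abstract}

\maketitle

\section{Introduction}

A Hilbert space of holomorphic functions on a bounded domain $\Omega\subset\C^n$ can often be studied as a module over $A(\Omega)$, the uniform closure on $\Omega$ of the functions holomorphic near $\overline\Omega$. The first example is the Hardy space $H^2(\D)$ of the unit disk. By Beurling's theorem \cite{B}, each of its non-zero submodules is a copy of the whole module, and some of these copies have finite codimension.

To describe such copies in general, note that the submodules of a Hilbert module $\clm$ which are unitarily equivalent to $\clm$ are the ranges of the isometric module maps $U$ on $\clm$. Both $U$ and $U\clm$ are called \emph{pure} if $\bigcap_k U^k\clm=(0)$ or, equivalently, if
\[
\clm=\cle\oplus U\cle\oplus U^2\cle\oplus\cdots,\qquad \cle=\clm\ominus U\clm .
\]

Douglas and Sarkar (\cite{DS}, Theorem 1; see also the survey \cite{S}) showed that for semi-Fredholm, quasi-free modules a pure copy of finite codimension forces $n=1$. They estimate the degree of the Hilbert--Samuel polynomial twice. A comparison with Bergman modules, made with anti-holomorphic frames, shows that it is $n$. An extension of an argument of Fang \cite{F}, using the Beurling--Lax--Halmos Theorem and determinants of rational inner matrix functions, shows that it is at most one.

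The main purpose of this note is to give a proof which needs none of these tools. It uses the minimal polynomial of a matrix, division with remainder and the Cauchy estimates. The closest earlier argument is a count of Taylor coefficients by Krishtal, Mashreghi and Vishwakarma \cite{KMV} for scalar multipliers on $H^2(\D^n)$, and we compare the two after the proof. We then give two extensions, and shorter proofs of Theorems 2, 3 and 4 of \cite{DS}. The proof of Theorem 1 is independent of this later material.

We recall the definitions. A \emph{quasi-free} Hilbert module $\clr$ of rank $m$, $1\le m\le\infty$, is the completion of $A(\Omega)\otimes\ell^2_m$ in an inner product with the following properties (cf.\ \cite{DM}):
\begin{enumerate}
\item[(i)] the evaluations at points of $\Omega$ are locally uniformly bounded;
\item[(ii)] $\|\varphi f\|\le\|\varphi\|_{A(\Omega)}\|f\|$ for $\varphi$ in $A(\Omega)$;
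\item[(iii)] a Cauchy sequence which tends to zero pointwise tends to zero in norm.
\end{enumerate}
Thus $\clr$ is a space of holomorphic $\ell^2_m$-valued functions which contains the polynomials. The module action is pointwise multiplication, and norm convergence implies locally uniform convergence.

For $\omega$ in $\Omega$, let $I_\omega$ be the ideal of polynomials vanishing at $\omega$, so that $I_\omega\clm=\sum_i(z_i-\omega_i)\clm$. A Hilbert module $\clm$ is \emph{semi-Fredholm at $\omega$} if $\dim\clm/I_\omega\clm<\infty$. In that case each $I_\omega^k\clm$ has finite codimension and so, being the range of a bounded operator, is closed. We write $M_\varphi$ for module multiplication by $\varphi$.

\section{Finite Codimension Case}

We begin with the main theorem. The semi-Fredholm hypothesis is needed at only one point.

\begin{Theorem}\label{main}
Let $\clr$ be a quasi-free Hilbert module over $A(\Omega)$, $\Omega\subset\C^n$, which is semi-Fredholm at some $\omega$ in $\Omega$. If $\clr$ has a pure unitarily equivalent submodule $U\clr$ of finite codimension $d$, then $n=1$.
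\end{Theorem}

\pf The module map $U$ induces a linear map on the finite dimensional space $\clr/I_\omega\clr$. Let $q$ be its minimal polynomial and $r=\deg q$. Then $q(U)\clr\subset I_\omega\clr$. Since $q(U)$ is a module map, iteration gives
\begin{equation}\label{key}
q(U)^k\clr\subset I_\omega^k\clr\qquad(k\ge1).\tag{$*$}
\end{equation}

For $f$ in $\clr$, let $J_kf$ be the sum of the terms of degree less than $k$ in the Taylor series at $\omega$ of the first component of $f$. The map $J_k$ is continuous by the Cauchy estimates, and it vanishes on $I_\omega^k\clr$. Since $\clr$ contains the polynomials, $J_k\clr$ consists of all polynomials of degree less than $k$.

By purity, the vectors $p(U)e$, with $p$ in $\C[t]$ and $e$ in $\cle=\clr\ominus U\clr$, span a dense subspace of $\clr$. By \eqref{key}, $J_kp(U)e$ is unchanged when $p$ is replaced by its remainder on division by $q^k$. Hence $J_k$ maps this dense subspace, and therefore all of $\clr$, into the finite dimensional space $J_k(\cle+U\cle+\cdots+U^{kr-1}\cle)$. Thus
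\[
\binom{n+k-1}{n}=\dim J_k\clr\le krd\qquad(k\ge1).
\]
The left side is a polynomial of degree $n$ in $k$, so $n=1$.\qed

\bigskip

The count is a Hilbert space version of the classical bound for the degree of a Hilbert--Samuel polynomial by a number of generators (\cite{AM}, Proposition 11.4). Krishtal, Mashreghi and Vishwakarma (\cite{KMV}, Section 3) use such a count to show that finitely many joint orbits of fewer than $n$ scalar multipliers cannot span a dense subspace of $H^2(\D^n)$. They make each multiplier nilpotent on Taylor polynomials by subtracting its constant term. They do not consider Theorem \ref{main}, but their argument adapts to rank one once $U$ is identified with a multiplier. The inclusion \eqref{key} handles all ranks and makes that identification unnecessary. Annihilating a finite dimensional quotient by a polynomial is itself a familiar device (see, for example, \cite{T}).

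The upper bound used only that $U$ has a finite cyclic set, and it extends to several operators.

\begin{Proposition}\label{several}
Let $\clm$ be a Hilbert module over $\C[z_1,\ldots,z_n]$ which is semi-Fredholm at $\omega$. Let $U_1,\ldots,U_s$ be commuting module maps and $\cle$ a subspace of finite dimension $d$ such that $\C[U_1,\ldots,U_s]\cle$ spans a dense subspace of $\clm$. Then, with $c=\dim\clm/I_\omega\clm$,
\[
\dim\clm/I_\omega^k\clm\le d\,(ck)^s\qquad(k\ge1).
\]
\end{Proposition}

\pf The minimal polynomial $q_j$ of $U_j$ on $\clm/I_\omega\clm$ has degree at most $c$, and $q_j(U_j)^k\clm\subset I_\omega^k\clm$ as before. Divide by $q_j^k$ in the $j$th variable for each $j$. This shows that the images of the spaces $U_1^{a_1}\cdots U_s^{a_s}\cle$, $0\le a_j<ck$, span a dense subspace of $\clm/I_\omega^k\clm$. Being finite dimensional, this subspace is the whole quotient.\qed

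\bigskip

In particular, let $\clm$ be $H^2_\cle(\D^s)$, $\dim\cle<\infty$, with the $z_i$ acting by commuting functions in $H^\infty_{\cll(\cle)}(\D^s)$, and let the $U_j$ be the coordinate shifts. Wherever $\clm$ is semi-Fredholm, its Hilbert--Samuel polynomial has degree at most $s$. This was suggested after Proposition 3 in \cite{DS}, where the failure of the Beurling--Lax--Halmos Theorem on the polydisk prevented a proof.

With a little more work one can drop purity from Theorem \ref{main}.

\begin{Proposition}
Theorem \ref{main} holds with ``proper'' in place of ``pure''.
\end{Proposition}

\pf We keep the notation of Theorem \ref{main}, noting that \eqref{key} did not use purity. Consider the submodule $\cls=\bigcap_{|\lambda|=1}\overline{(U-\lambda)\clr}$. Its orthogonal complement is spanned by the spaces $\ker(U-\lambda)^*=\ker(U-\lambda)$, $|\lambda|=1$, which reduce $U$ and lie in $U\clr$. So $\cls$ reduces $U$ and contains $\cle\ne(0)$.

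Put $V=U|_\cls$. The dimension of $\ker(V-\lambda)^*$ is $0$ for $|\lambda|\ge1$, and is $d$ for $|\lambda|<1$ by constancy of the Fredholm index. Factoring $q^k$, we see that the closure of $q(V)^k\cls$ has codimension at most $krd$ in $\cls$. Hence $\dim J_k\cls\le krd$ by \eqref{key}.

Take $f\ne0$ in $\cls$. After renumbering components, we may assume that its first component has finite order $\nu\ge0$ at $\omega$. Then $J_k(pf)\ne0$ for each non-zero polynomial $p$ of degree less than $k-\nu$. Therefore $\binom{n+k-\nu-1}{n}\le krd$ for all $k>\nu$, and $n=1$.\qed

\bigskip

Now let $n=1$, and let $U$ again be pure with $\dim\cle<\infty$. Identify $\clr$ with $H^2_\cle(\D)$ so that $U$ is the shift. Since $M_z$ commutes with the shift, it is multiplication by a bounded holomorphic matrix function $\Phi$ on $\D$ (cf.\ \cite{NF}). As in \cite{DS}, we classify $\clr$ by locating the eigenvalues of $\Phi$ on the unit circle $\T$. Here \eqref{key} replaces Lemmas 1 and 2 of that paper and a measurable choice of eigenvectors.

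\begin{Lemma}\label{eig}
If $\clr$ is semi-Fredholm at every point of $\Omega$, then no radial limit $\Phi(\zeta)$, $\zeta\in\T$, has an eigenvalue in $\Omega$.
\end{Lemma}

\pf Fix $\omega$ in $\Omega$ and take $q$ as in \eqref{key}. The conjugates of its roots are eigenvalues of the backward shift $U^*$, so $q(\zeta)\ne0$. Since the closed range of $M_z-\omega$ contains the range of $q(U)$, we have $q(U)=(M_z-\omega)X$ for a bounded operator $X$. Apply the adjoint of this identity to $K_\lambda x$, where $K_\lambda$ is the Szeg\H{o} kernel at $\lambda\in\D$ and $x$ is in $\cle$. We obtain
\[
|q(\lambda)|\,\|x\|\le\|X\|\,\|(\Phi(\lambda)-\omega)^*x\|.
\]
Letting $\lambda$ tend radially to $\zeta$ shows that $\Phi(\zeta)-\omega$ is invertible.\qed

\begin{Theorem}
Let $\clr$ be a quasi-free Hilbert module of finite rank $m$ over $A(\D)$, semi-Fredholm at every point of $\D$. If $\clr$ has a pure unitarily equivalent submodule of finite codimension, then $\clr$ is unitarily equivalent to $H^2(\D)\otimes\C^m$.
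\end{Theorem}

\pf Each radial limit $\Phi(\zeta)$ is a contraction, and $|\det\Phi(\zeta)|=1$ by Lemma \ref{eig}. So $\Phi(\zeta)$ is unitary, and $M_z$ is an isometry. It is pure because a function in $\bigcap_kz^k\clr$ vanishes to infinite order at $0$. Its multiplicity is $m$ because the constants form a complement to $z\clr$.\qed

\bigskip

For a unitary representation $\alpha$ of $\pi_1(\Omega)$, the \emph{bundle shift} $H^2_\alpha(\Omega)$ is the Hardy module, for harmonic measure, of sections of the associated flat bundle. Like Douglas and Sarkar, we use the model theorem of Abrahamse and Douglas (\cite{AD}, Theorem 11). It applies when $\partial\Omega$ consists of finitely many disjoint analytic Jordan curves. It states that a subnormal operator with no normal summand, with spectrum in $\overline\Omega$ and normal spectrum in $\partial\Omega$, is unitarily equivalent to $M_z$ on some $H^2_\alpha(\Omega)$.

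\begin{Theorem}
Let $\Omega\subset\C$ be bounded by finitely many disjoint Jordan curves, and let $\clr$ be a finite rank, quasi-free Hilbert module over $A(\Omega)$, semi-Fredholm at every point of $\Omega$. If $\clr$ has a pure unitarily equivalent submodule of finite codimension, then $\clr$ is unitarily equivalent to $H^2_\alpha(\Omega)$ for a finite dimensional $\alpha$.
\end{Theorem}

\pf By the theorems of Koebe and Carath\'eodory, there is a conformal map $\psi$ of $\Omega$ onto a bounded domain whose boundary consists of disjoint circles, and $\psi$ extends to a homeomorphism of the closures. By Mergelyan's theorem, $A(\Omega)$ consists of all continuous functions on $\overline\Omega$ holomorphic in $\Omega$. So $\psi$ identifies the algebras of the two domains, and $(\psi-\psi(\omega))/(z-\omega)$ is invertible in $A(\Omega)$. Thus $\psi$ preserves the hypotheses and the conclusion, and we may assume that $\partial\Omega$ consists of circles.

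For $a\notin\overline\Omega$ and $\rho=\operatorname{dist}(a,\Omega)$, property (ii) gives $\|\rho(M_z-a)^{-1}\|\le1$. Testing on kernels as in Lemma \ref{eig}, we see that $\rho(\Phi(\zeta)-a)^{-1}$ exists and is a contraction. Together with the lemma, this puts every eigenvalue $\mu$ of $\Phi(\zeta)$ on $\partial\Omega$. Choose $a$ with $|\mu-a|=\rho$. An eigenvector for $\mu$ is then an eigenvector of this contraction with unimodular eigenvalue, so it spans a reducing subspace. Hence the matrix $\Phi(\zeta)$ is normal, and multiplication by $\Phi$ on $L^2_\cle(\T)$ is a normal extension $L$ of $M_z$ with spectrum in $\partial\Omega$.

Suppose $\cln$ reduces $M_z$ to a normal operator. For $f$ in $\cln$ we have $\|L^*f\|=\|M_zf\|=\|M_z^*f\|$, so $L^*f=M_z^*f$ and $\cln$ reduces $L$. Then $(z-\omega)\cln=\cln$ for every $\omega$ in $\Omega$, so the functions in $\cln$ vanish identically. The model theorem now gives a unitary operator from $\clr$ onto some $H^2_\alpha(\Omega)$ which intertwines multiplication by $z$. It is a module map because rational functions are dense in $A(\Omega)$. Finally, the dimension of $\alpha$ is $\dim\clr/I_\omega\clr$, which is finite.\qed

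\section{Essentially Reductive Case}

When $U\clm$ has infinite codimension, the count gives no information. Here Douglas and Sarkar assume that $\clm$ is \emph{essentially reductive}, meaning that every $[M_\varphi^*,M_\varphi]$ is compact. (It is \emph{reductive} if these commutators vanish.) Their computation with Toeplitz and Laurent operators can be replaced by Calkin's representation \cite{C}. As in their proof, the point is that $U^kf$ tends weakly to zero.

\begin{Theorem}
An essentially reductive Hilbert module $\clm$ over $A(\Omega)$ which admits a pure isometric module map $U$ is subnormal, that is, it is a submodule of a reductive Hilbert module.
\end{Theorem}

\pf Fix a Banach limit, and give the weakly null sequences in $\clm$ the semi-inner product $\operatorname{LIM}_k\langle x_k,y_k\rangle$. Factor out the null vectors and complete to obtain a Hilbert space $\clk$. The formula $\pi(T)(x_k)=(Tx_k)$ defines a $*$-representation of $\cll(\clm)$ on $\clk$ which vanishes on the compact operators. So the operators $\pi(M_\varphi)$ are normal and make $\clk$ a reductive module. The map $f\mapsto(U^kf)_k$ is an isometric module map of $\clm$ into $\clk$.\qed

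\bigskip

If a separable extension is wanted, one can replace $\clk$ by the smallest reducing submodule containing the image of $\clm$.

\end{document}
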